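# Stability thresholds for gap modes and compactons of spin-orbit coupled exciton-polaritons in zigzag chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-component discrete nonlinear Schrödinger model for a zigzag chain of exciton-polariton condensates, with hopping $\Gamma$, spin-orbit coupling $\sigma$ and cross-interaction $a$. The stability of its gap modes has so far been mapped numerically for a few parameter values. We obtain the complete stability diagram of the two-site compacton in the flat-band limit. Contrary to an earlier report, it is unstable in part of the gap whenever $a<1/3$, which includes the typical polariton value. For $|a|\le1/5$, a three-site compacton is instead stable in the whole lower half of the gap. At finite bandwidth, we prove a polarization instability of the fundamental gap mode for every $\sigma$, and we construct linearly stable gap modes for every $\sigma>\Gamma/3$. Finally, at almost every frequency in the stable ranges identified here, the compactons and their continuations are shown to be nonlinearly stable for exponentially long times.

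## I. Introduction

Structured semiconductor microcavities combine strong polariton interactions with a polarization-dependent tunneling caused by TE-TM splitting [1]. In a zigzag chain this tunneling opens a gap and produces topological edge states [2,3]. The same gap can host nonlinear modes localized in the bulk, and their stability decides whether they can be observed.

Our starting point is the tight-binding model of Johansson, Beličev, Gligorić, Gulevich and Skryabin [4]:

$$
\begin{aligned}
i\dot u_n&=-\Gamma(u_{n+1}+u_{n-1})-i\sigma(v_{n+1}-v_{n-1})+(|u_n|^2+a|v_n|^2)u_n,\\
i\dot v_n&=+\Gamma(v_{n+1}+v_{n-1})-i\sigma(u_{n+1}-u_{n-1})+(|v_n|^2+a|u_n|^2)v_n .
\end{aligned}\tag{1}
$$

Here $n\in\mathbb Z$, and $u_n,v_n$ are the spin-up and staggered spin-down amplitudes. We take $0<\sigma\le\Gamma$ and $a>-1$. A typical value is $a\simeq-0.05$. The linear bands are $\pm[2\sigma,2\Gamma]$. They enclose the mini-gap $|\mu|<2\sigma$ and become flat at $\sigma=\Gamma$.

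Reference [4] found exact two-site compactons at $\sigma=\Gamma$, derived their stability eigenvalues, and reported them stable throughout the mini-gap for $a\le1$. Their continuations to $\sigma<\Gamma$ (type I modes) were studied numerically at $a=0.5$. These were stable in much of the lower half of the gap, but not close to its edge. The in-phase three-site modes (type II) were found unstable.

For scalar lattices, the existence of gap solitons is known [5], and their stability in dimerized chains has been studied numerically and near the dimer limit [6–8]. The linear stability of flat-band compactons is discussed in Ref. [9]. A sharp nonlinear criterion is available when the flat band is at the top of the spectrum [10]. It relies on the compacton being an energy extremum, which a mode in the mini-gap is not.

For $|a|<1$, define

$$
\mu_c=-\Gamma\,\frac{1+a}{1-a}.\tag{2}
$$

We prove the following results.

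1. The two-site compacton in the mini-gap is stable exactly when $\mu\ge\mu_c$. The whole gap is therefore stable only for $a\ge1/3$, which corrects Ref. [4] (Theorem 1).
2. For $|a|\le1/5$, the three-site compacton is stable at every frequency in the lower half of the gap. In that half, the stability of both families persists for $\sigma$ near $\Gamma$ (Theorem 2).
3. For every $\sigma$, the fundamental type I modes are unstable when $\mu<\mu_c$. For $\sigma<\Gamma$ they are also unstable near the lower gap edge (Theorem 3).
4. Stable gap modes exist for every $\sigma>\Gamma/3$ and $-1<a\le3$, with no expansion in $\Gamma-\sigma$ (Theorem 4).
5. Near the flat-band limit, both families are orbitally stable for exponentially long times at almost every frequency in their stable ranges (Theorem 5).

Several tools are adapted from other settings. Optimization of a gap eigenvalue over potentials has been used for Dirac operators [11]. The exclusion of complex eigenvalues draws on Krein-signature theory [12,13], and the detection of exponential growth on the index comparison of Grillakis and Jones [14]. The long-time estimate follows the averaging approach that Bambusi applied to breathers [15].

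The paper is organized as follows. Section II rewrites the model and presents the compact modes. Section III constructs gap modes at finite bandwidth. Linear stability is treated in Sec. IV and nonlinear stability in Sec. V. We conclude in Sec. VI.

## II. Model

### A. Linear polarization basis

Let $p_n=(u_n-iv_n)/\sqrt2$ and $q_n=(u_n+iv_n)/\sqrt2$. Put $(A_n,B_n)=(p_n,q_n)$ for even $n$ and $(A_n,B_n)=(q_n,p_n)$ for odd $n$. With

$$
J=\Gamma+\sigma,\quad j=\Gamma-\sigma,\quad g=\frac{1+a}2,\quad h=\frac{1-a}2,\quad \delta=\frac{2h}{g},
$$

Eq. (1) becomes

$$
\begin{aligned}
i\dot A&=H_AA+(g|A|^2+|B|^2)A+hB^2A^*,\\
i\dot B&=H_BB+(g|B|^2+|A|^2)B+hA^2B^* .
\end{aligned}\tag{3}
$$

Here $(H_AA)_n=-t_nA_{n+1}-t_{n-1}A_{n-1}$, with $t_n=J$ for even $n$ and $t_n=j$ for odd $n$. The operator $H_B$ is the translate of $H_A$ by one site. The linear part $H=H_A\oplus H_B$ is the pair of Su-Schrieffer-Heeger chains of Ref. [2].

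Let $S$ be the lattice shift. For $\mu=-m$ with $0<m<2\sigma$, direct multiplication gives

$$
(\mu-H_{A,B})^{-1}=(m-H_{A,B})R,\qquad
R^{-1}=H_{A,B}^2-m^2=4\sigma^2-m^2+Jj(S+S^{-1})^2 .\tag{4}
$$

The operator $R>0$ is the same for both chains. It preserves the even and odd sublattices, whereas $H$ exchanges them.

### B. General properties of the equations

Write $\psi_n=(u_n,v_n)^T$, let $\tau_k$ be the Pauli matrices, and let $\|\cdot\|$ be the $\ell^2$ norm. The norm $P=\|\psi\|^2$ is conserved, and so is the energy

$$
\mathcal H=\langle\psi,H\psi\rangle+\tfrac12\|\rho[\psi]\|^2,\qquad \rho_{k,n}[\psi]=\psi_n^\dagger Q_k\psi_n .
$$

For $|a|\le1$ we take $Q_0=\sqrt g\,I$ and $Q_1=\sqrt h\,\tau_3$. For $a>1$ we take $Q_0=I$ and $Q_{1,2}=\sqrt{-h}\,\tau_{1,2}$.

For a real field $\xi$, define the on-site potential $V(\xi)_n=\sum_k\xi_{k,n}Q_k$. Equation (1) then reads $i\dot\psi=(H+V(\rho[\psi]))\psi$. The following facts are immediate:

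- $\sum_k\rho_{k,n}^2\le c|\psi_n|^4$, where $c=\max(1,g)$.
- For $|a|\le1$, $V(\rho)=\operatorname{diag}(|u|^2+a|v|^2,\ |v|^2+a|u|^2)$.
- For $0\le a\le3$, $V(\rho)\ge0$.

A gap mode is a solution $e^{-i\mu t}\phi$ with $0\ne\phi\in\ell^2$ and $|\mu|<2\sigma$. It decays exponentially, being an eigenvector of $H$ plus a decaying potential at an energy in the gap.

### C. Flat band and compact modes

At $\sigma=\Gamma$ the two chains split into dimers. When discussing compactons we use units in which $2\Gamma=1$.

The two-site compacton of Ref. [4] is

$$
A_0=A_1=\sqrt{s/g},\qquad s=1+\mu>0,\tag{5}
$$

with all other amplitudes zero.

For $|a|<1$, the three-site (type II) compacton has $A_0=B_2=\sqrt Y$ and $A_1=B_1=\sqrt{X/2}$. Put $z=r^2=2Y/X$ and $m=-\mu$. The stationary equations are $m+X=r$ and $m+gY=1/r$, so

$$
X=\frac{2(z-1)}{r(2-gz)},\qquad Y=\frac{zX}{2},\qquad m=\frac{2-gz^2}{r(2-gz)} .\tag{6}
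$$

As $z$ runs over $1<z<\sqrt{2/g}$, the frequency covers the lower half of the gap.

## III. Nonlinear localized modes

### A. Fundamental type I gap modes

Fix $\mu=-m\in(-2\sigma,0)$. A real solution with $A=\phi$ and $B=0$ satisfies

$$
(m+W_n)\phi_n=t_n\phi_{n+1}+t_{n-1}\phi_{n-1},\qquad W=g\phi^2 .\tag{7}
$$

For any $W\ge0$ in $\ell^2$, let $k_A(W)$ be the top of the spectrum of the compact operator

$$
K_A=W^{1/2}GW^{1/2},\qquad G=(\mu-H_A)^{-1}.
$$

Define $K_B$ and $k_B$ in the same way, so that $k_B(W)=k_A(SW)$. By the Birman-Schwinger principle, $\mu$ is an eigenvalue of $H_A+tW$ exactly when $1/t$ is an eigenvalue of $K_A$.

Let $\mathcal N(\mu)$ be the infimum of $\|W\|$ over those $W\ge0$ for which $\mu$ is an eigenvalue of $H_A+W$. Then

$$
k_{A,B}(W)\le\frac{\|W\|}{\mathcal N},\qquad
\mathcal N\le\frac{\|f\|_{4/3}^2}{\langle f,Gf\rangle}\quad\text{whenever }\langle f,Gf\rangle>0 .\tag{8}
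$$

The second inequality follows from the first with $W=|f|^{2/3}$.

**Lemma 1.**

(a) $\mathcal N$ is finite, and $\mathcal N=O(\varepsilon^{3/4})$ as $\varepsilon=\mu+2\sigma\to0$.

(b) The infimum is attained, and every minimizer is $W=g\phi^2$ for a solution $\phi$ of (7). We call these solutions the *fundamental type I modes*.

(c) A nonzero $\ell^2$ solution of (7) cannot have the same moduli as a solution of the corresponding $B$-equation. Consequently, fundamental modes have $k_A(W)=1$ and $k_B(W)<1$.

*Proof.* (a) Take $f$ supported on the even sublattice. Equation (4) and the Schwarz inequality give

$$
\langle f,Gf\rangle=m\langle f,Rf\rangle\ge \frac{m\|f\|^4}{\langle f,R^{-1}f\rangle}>0 .
$$

Choose $f_{2l}=(-1)^l\max(\ell-|l|,0)$ with $\ell=\lceil\varepsilon^{-1/2}\rceil$. Then $\|f\|^2\asymp\ell^3$, $\langle f,R^{-1}f\rangle=O(\ell)$ and $\|f\|_{4/3}^2\asymp\ell^{7/2}$. Thus (8) gives $\mathcal N=O(\ell^{-3/2})$.

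(b) Take a minimizing sequence with normalized real eigenvectors $e$. From $e=GWe$ we get $1\le\|G\|\,\|W\|\,\|e\|_\infty$. After translations by even numbers of sites, the eigenvectors therefore have a nonzero weak limit. The eigenvalue equation passes to the limit site by site, and $\|W\|$ can only decrease. Hence a minimizer exists.

For a minimizer put $f=We$. Then $\langle f,Gf\rangle=\langle e,We\rangle$, and Hölder's inequality gives $\|f\|_{4/3}^2\le\|W\|\langle e,We\rangle$. By (8) equality must hold, so $W\propto e^2$ wherever $W\neq0$. Moreover, $f$ minimizes the quotient in (8). Its Euler-Lagrange equation, $e=Gf\propto f^{1/3}$, shows that $e=0$ wherever $W=0$. Rescaling $e$ gives $\phi$.

(c) Suppose that $\chi$ solves the $B$-equation and $|\chi_n|=|\phi_n|$. Squaring the two equations and subtracting gives

$$
(J^2-j^2)\,|\phi_{n+1}^2-\phi_{n-1}^2|\in\{0,\ 4Jj|\phi_{n+1}\phi_{n-1}|\}.
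$$

Thus $\phi_{n+1}$ and $\phi_{n-1}$ vanish together. If $\phi$ vanished on one sublattice, (7) would give $\phi=0$. So $\phi$ has no zeros, and $|\phi_{n+1}/\phi_{n-1}|\in\{1,\Gamma/\sigma,\sigma/\Gamma\}$. By (7), the product

$$
(m+W_n)(m+W_{n+1})=\Big(t_n+t_{n-1}\frac{\phi_{n-1}}{\phi_{n+1}}\Big)\Big(t_n+t_{n+1}\frac{\phi_{n+2}}{\phi_n}\Big)
$$

takes only finitely many values. But it always exceeds $m^2$ and tends to $m^2$, a contradiction.

For a fundamental mode, (8) gives $k_A=1$ and $k_B\le1$. If $k_B=1$, then $W$ would also be a minimizer for the $B$-chain, and (b) would provide such a $\chi$. ∎

At $\sigma=\Gamma$ the problem reduces to minimizing $W_0^2+W_1^2$ under $(m+W_0)(m+W_1)=1$. The fundamental mode is then the compacton (5).

### B. Gap modes with prescribed norm

We now leave the polarization free. Let $\sigma>\Gamma/3$ and $-1<a\le3$. Choose

$$
0<\nu<3\sigma-\Gamma,\qquad \mu_*=\sigma-\Gamma-\nu .
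$$

Call a pair $(\xi,E)$ *admissible* if $\xi\in\ell^2$, $V(\xi)\ge-\nu$, and $E\in(-2\sigma,2\sigma-\nu)$ is an eigenvalue of $H+V(\xi)$. Define

$$
F(P)=\sup\big\{PE-\tfrac12\|\xi\|^2:\ (\xi,E)\text{ admissible}\big\},\qquad
P_*=\sup\{P:F'_+(P)<\mu_*\}.\tag{9}
$$

The function $F$ is convex, and $F'_+$ denotes its right derivative. The frequency of a maximizer is a subgradient of $F$. It is therefore nondecreasing in $P$, and $P_*$ is the norm at which it reaches or passes $\mu_*$.

**Lemma 2.** We have $P_*\ge(3\sigma-\Gamma-\nu)/c$. For $0<P<P_*$ the supremum (9) is attained at some $(\xi,\mu)$ with $\mu<\mu_*$ and $\mu\le-2\sigma+cP$. Assume in addition that

$$
a\ge0,\qquad\text{or}\qquad \nu\ge|a|(\Gamma+3\sigma),\qquad\text{or}\qquad \nu>|a|P .\tag{10}
$$

Then $\mu$ is a simple eigenvalue. Its eigenvector $\phi$ with $\|\phi\|^2=P$ is a gap mode, $\xi=\rho[\phi]$, and $\inf V(\xi)>-\nu$.

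*Proof. Bounds on $F$.* The scalar potentials of Lemma 1(a) give $F(P)\ge-2\sigma P+P\varepsilon-O(\varepsilon^{3/2})$. Hence $F(P)>-2\sigma P$.

For an admissible pair, split an eigenvector as $x+y$, with $x$ in the lower band of $H$ and $y$ in the upper band. Testing the eigenvalue equation against $x$ and against $y$ gives

$$
\langle x,(H+V-E)x\rangle=\langle y,(H+V-E)y\rangle\ge(2\sigma-\nu-E)\|y\|^2 .
$$

So $x\neq0$ and $E+2\sigma\le\langle x,Vx\rangle/\|x\|^2$.

The lower-band projector is $(1-H|H|^{-1})/2$. Its on-site blocks equal $I/2$, because $H|H|^{-1}$ exchanges the sublattices. Thus $|x_n|^2\le\|x\|^2/2$, and $E+2\sigma\le\sqrt{c/2}\,\|\xi\|$. It follows that $F(P)\le-2\sigma P+cP^2/4$, and

$$
F'_+(P)\le\frac{F(2P)-F(P)}{P}\le-2\sigma+cP .
$$

This gives the bound on $P_*$.

*Existence.* Along a maximizing sequence, $\xi$ is bounded. The limit points of $E$ lie in $[F(P)/P,F'_+(P)]$, a compact subset of $(-2\sigma,\mu_*)$. The translation and weak-limit argument of Lemma 1(b) then produces a maximizer.

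*Stationarity.* Let $\phi$ be any eigenvector for $\mu$ with norm $P$, and put $\rho=\rho[\phi]$. Move $\xi$ towards any $\xi'$ with $V(\xi')\ge-\nu$. First-order perturbation theory gives an eigenvalue branch with slope at least $\langle\rho,\xi'-\xi\rangle/P$. Maximality therefore implies $\langle\rho-\xi,\xi'-\xi\rangle\le0$. So $\xi$ is the orthogonal projection of $\rho$ onto the convex set $\{V\ge-\nu\}$.

It suffices to prove $\inf V(\rho)>-\nu$, since then $\xi=\rho$. This is clear for $a\ge0$. For $a<0$ we have $V(\rho)\ge-|a|M^2$, where $M$ is the largest modulus of a spin component of $\phi$. This settles the case $\nu>|a|P$.

In the remaining case, suppose that $M=|u_n|$. At that site the projection has the form

$$
V_u=|u|^2+\gamma_u+a(|v|^2+\gamma_v),\qquad V_v=|v|^2+\gamma_v+a(|u|^2+\gamma_u),
$$

with multipliers $\gamma_u,\gamma_v\ge0$ that vanish unless the corresponding potential equals $-\nu$. If $\gamma_v=0$, then $V_u\ge(1+a)M^2$. If $\gamma_v>0$, then

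$$
V_u=(1-a^2)(M^2+\gamma_u)+|a|\nu\ge(1+a)M^2
$$

as well. The $u_n$-component of the eigenvalue equation gives $V_u\le\mu+2\Gamma+2\sigma$. Hence

$$
|a|M^2<\frac{|a|(\Gamma+3\sigma-\nu)}{1-|a|}\le\nu .
$$

The case $M=|v_n|$ is identical.

*Simplicity.* All eigenvectors of norm $P$ have the same densities $\rho=\xi$. Evaluation at a site with $\xi_{0,n}\ne0$ is thus injective on the eigenspace. If the eigenspace were two-dimensional, the ratio $\phi_n^\dagger Q_1\phi_n/|\phi_n|^2$ would be constant on $\mathbb C^2$. This is false for $a\ne1$. For $a=1$ the potential is scalar, and there would be one eigenvector in each chain with equal moduli. This contradicts Lemma 1(c). ∎

## IV. Linear stability of nonlinear localized modes

For a mode $\phi$, put $L=H+V(\rho[\phi])-\mu$ and $(Z\zeta)_n=\sum_k\zeta_{k,n}Q_k\phi_n$. A perturbation $\psi=e^{-i\mu t}(\phi+w)$ obeys, to first order,

$$
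i\dot w=Lw+Z\big(Z^\dagger w+(Z^\dagger w)^*\big).\tag{11}
$$

The essential spectrum is real, since the terms containing $\phi$ are compact. As in Ref. [4], the mode is called *stable* if there is no solution $w=w_1e^{-i\lambda t}+w_2e^{i\lambda^*t}$ with nonreal $\lambda$.

If $\phi$ is real in the basis (3) and $w=x+iy$, the linearization has the form $\dot x=L_-y$, $\dot y=-L_+x$. For $|a|\le1$ we have $L_-=L$ and $L_+=L+2ZZ^\dagger$. For a solution of (7) and any $a$, the $B$-component decouples, with

$$
L_-=H_B-\mu+W,\qquad L_+=L_-+\delta W .\tag{12}
$$

We use the following criterion, in which $L^{-1}$ is the inverse on $\phi^\perp$, extended by zero.

**Lemma 3.** Suppose that $0$ is a simple isolated eigenvalue of $L$, and that the spectrum of $L$ lies in $[-\beta,0]\cup[\beta,\infty)$ for some $\beta>0$. Suppose also that

$$
\|\eta\|^2+2\langle Z\eta,L^{-1}Z\eta\rangle\ge0\quad\text{for all real }\eta .\tag{13}
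$$

Then $\phi$ is stable.

*Proof.* Let $\lambda$ be a nonreal eigenvalue and put $\zeta=Z^\dagger w_1+(Z^\dagger w_2)^*$. Equation (11) gives

$$
w_1=-(L-\lambda)^{-1}Z\zeta,\qquad w_2=-(L+\lambda^*)^{-1}Z\zeta^* .
$$

So $\zeta\ne0$, and

$$
f(\lambda):=\|\zeta\|^2+\langle Z\zeta,(L-\lambda)^{-1}Z\zeta\rangle+\langle Z\zeta^*,(L+\lambda)^{-1}Z\zeta^*\rangle=0 .
$$

The two contributions from $\ker L$ cancel, because $Z^\dagger\phi=\rho[\phi]$ is real. Hence

$$
f(\lambda)=\|\zeta\|^2+\int\frac{dn(x)}{x-\lambda},
$$

where $n$ is the spectral measure of $Z\zeta$ minus the reflected spectral measure of $Z\zeta^*$, with their atoms at zero removed. By the spectral hypothesis, $x^{-1}(x^2-\beta^2)\,dn(x)\ge0$. Applying (13) to the real and imaginary parts of $\zeta$ gives $f(0)\ge0$.

Now expand

$$
\frac{x^2-\beta^2}{x|x-\lambda|^2}=\frac{r_0}{x}+\frac{r_1}{x-\lambda}+\frac{r_1^*}{x-\lambda^*},\qquad r_0=-\frac{\beta^2}{|\lambda|^2},\quad r_0+r_1+r_1^*=1 .
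$$

Integrate against $dn$ and use $f(\lambda)=f(\lambda^*)=0$. This gives $0\le r_0f(0)-\|\zeta\|^2<0$, a contradiction. ∎

### A. Compact modes in the flat-band limit

**Theorem 1.** For $a>-1$ and $\mu>-1$, the compacton (5) is unstable if and only if either $1+\delta\mu<0$, or $\delta$ lies strictly between the two numbers

$$
\delta_\pm=\frac{(\mu-1)\,[1+(1\pm\sqrt s)^2]}{s}.\tag{14}
$$

In particular, for $|a|<1$ and $\mu$ in the mini-gap, it is stable exactly when $\mu\ge\mu_c$.

*Proof.* The operators $L_\pm$ split into $2\times2$ blocks, and $\lambda^2$ runs over the eigenvalues of $L_-L_+$. The occupied dimer has

$$
L_-=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad L_+=L_-+2s,
$$

so $\lambda^2=0$ or $4(\mu+2)$. Dimers that do not touch the compacton give $\lambda^2=(1\pm\mu)^2$. Each of the two adjacent $B$-dimers has

$$
L_-=\begin{pmatrix}1&-1\\-1&-\mu\end{pmatrix},\qquad L_+=L_-+\begin{pmatrix}\delta s&0\\0&0\end{pmatrix}.\tag{15}
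$$

Therefore $\lambda^4-T\lambda^2+D=0$, where

$$
T=\mu^2+3+\delta s,\qquad D=s^2(1+\delta\mu).
$$

Since $\delta>-2$, we have $T>(\mu-1)^2\ge0$. Instability is thus equivalent to $D<0$ or $T^2<4D$. Finally,

$$
T^2-4D=[\delta s-(\mu-1)(\mu+3)]^2-4s(\mu-1)^2=s^2(\delta-\delta_+)(\delta-\delta_-).
$$

For $|a|<1$ and $\mu<1$ we have $\delta_\pm<0<\delta$, so only the condition $\mu<-1/\delta=\mu_c$ remains. ∎

The threshold $\mu_c$ lies inside the gap exactly when $a<1/3$. The eigenvalue formula of Ref. [4] agrees with this result, although the conclusion drawn there does not. For example, at $a=-1/2$ and $\mu=-\Gamma$ that formula gives $\lambda^2=\Gamma^2(25-\sqrt{657})/2<0$. For $a=-0.05$, the compacton is unstable on $-2\Gamma<\mu<-19\Gamma/21$, which is more than half of the lower half-gap.

**Theorem 2.** Consider either

(i) the two-site compacton, with $|a|<1$ and $\max(-2\Gamma,\mu_c)<\mu<0$, or

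(ii) the three-site compacton, with $|a|\le1/5$ and $-2\Gamma<\mu<0$.

The compacton is stable. For $\sigma$ sufficiently close to $\Gamma$ it has a locally unique real continuation at the same frequency, and this continuation is also stable.

*Proof.* We verify three properties at $\sigma=\Gamma$:

- (A) On the block containing $\phi$, $L_-$ has the eigenvalue $0$ and a positive eigenvalue, and $L_+>0$.
- (B) On every other block, $\det L_\pm<0$ and $\operatorname{tr}L_->0$.
- (C) On every block, the lower eigenvalue of $H+V$ is at least $-1$ and the upper one is at least $1$.

Property (C) is automatic on blocks where $V\ge0$. In case (i) all three properties follow from the blocks listed above, since (15) has $\det L_-=-s$ and $\det L_+=-s(1+\delta\mu)$.

In case (ii), pair $(p_1\pm q_1)/\sqrt2$ with $(q_2\pm p_0)/\sqrt2$. This gives an even and an odd block. The two adjacent dimers give two identical outer blocks. All off-diagonal entries equal $-1$, and the diagonal entries are as follows.

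| block | diagonal of $L_-$ | diagonal of $L_+-L_-$ |
|---|---|---|
| even | $r,\ 1/r$ | $2X,\ 2gY$ |
| odd | $m+aX,\ m+gY$ | $0,\ 2gY$ |
| outer | $m+gY,\ m$ | $2hY,\ 0$ |

The even block satisfies (A). For the odd block, (6) gives

$$
\det L_-=-\frac{(1-a)X}{r},\qquad \det L_+=-\frac{X\,\Pi(gz)}{gr(2-gz)},
$$

where $\Pi(x)=x^3+2(1-2g)x^2-6g(1-g)x+4g(1-g)$. Here $0.4\le g\le0.6$ and $0<x=gz<\sqrt{2g}<1.1$. Therefore

$$
\Pi(x)\ge x^3-0.4x^2-1.5x+0.96=(x-0.85)^2(x+1.3)+0.02075-0.0125x>0 .
$$

For the outer blocks,

$$
\det L_-\le\det L_+=\frac{2(z-1)\,[(2-g)z-g(1-g)z^3-2]}{z(2-gz)^2}<0,
$$

because $1.6z-0.24z^3<1.6$ for all $z>0$. All traces are positive, since $aX+gY=X(a+gz/2)\ge0$. This proves (B).

Property (C) needs checking only on the odd block with $a<0$. There $H+V$ has nonnegative trace and off-diagonal entries $-1$, so its upper eigenvalue is at least $1$. We have $X<r<3/2$, so $1+aX>0$. The lower eigenvalue is then at least $-1$ provided $(1+aX)(1+gY)\ge1$. Since $gY\ge|a|zX$, it suffices that $z-1\ge|a|zX$. By (6) this means $2-gz\ge2|a|r$, which holds because $gz<1$ and $r<3/2$.

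By (A)–(C), zero is a simple isolated eigenvalue of $L$, and the spectrum lies in $[-1-\mu,0]\cup[1-\mu,\infty)$. Since $\mu<0$, the spectral hypothesis of Lemma 3 holds with $\beta=1$ and with room to spare.

The operator $1+2Z^\dagger L^{-1}Z$ is strictly positive. Indeed, with $U=ZZ^\dagger$, its spectrum apart from $1$ is that of $1+2U^{1/2}L^{-1}U^{1/2}$, which is block diagonal. On the block containing $\phi$ we have $L^{-1}\ge0$. On any other block, a nonpositive eigenvalue would make $L+2tU$ singular for some $t\in(0,1]$. This is impossible, because the eigenvalues of $L+2tU$ are nondecreasing in $t$ and have opposite signs at both $t=0$ and $t=1$.

Finally, $L_+$ is invertible, so the implicit function theorem gives the continuation. Along it, $L$ and $Z$ vary continuously in norm, and zero remains a simple eigenvalue. The strict hypotheses persist, and Lemma 3 applies. ∎

### B. Gap modes in the mini-gap

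The polarization instability of Theorem 1 is not restricted to the flat-band limit.

**Theorem 3.** Let $|a|<1$ and $0<\sigma\le\Gamma$. A fundamental type I mode has a pair of nonzero purely imaginary eigenvalues in each of the following cases:

(i) $-2\sigma<\mu<\mu_c$;

(ii) $\sigma<\Gamma$, and $\mu$ is sufficiently close to $-2\sigma$.

*Proof.* By Lemma 1, $k_B<1$, so $L_-$ in (12) is invertible. For $\gamma\ge0$, consider the compact self-adjoint operator

$$
T(\gamma)=-\delta\,W^{1/2}L_-(L_-^2+\gamma^2)^{-1}W^{1/2}.
$$

If $1$ is an eigenvalue of $T(\gamma)$, then $L_-L_+x=-\gamma^2x$ has a nonzero solution, so $\lambda=\pm i\gamma$. The family $T(\gamma)$ is norm continuous and tends to zero as $\gamma\to\infty$. Also $T(0)=\delta K_B(1-K_B)^{-1}$. Its top eigenvalue therefore passes through $1$ at some $\gamma>0$ whenever

$$
(1+\delta)\,k_B>1 .\tag{16}
$$

(i) By (4), $G\le(m+2\Gamma)R$. Since $1$ is an eigenvalue of $K_A$, the top eigenvalue of $W^{1/2}RW^{1/2}$ is at least $1/(m+2\Gamma)$. This operator preserves the sublattices, so its top eigenvector can be chosen on one of them. On such a vector the term $H_BR$ in (4) has zero expectation value. Hence

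$$
k_B\ge\frac{m}{m+2\Gamma}.
$$

Condition (16) follows when $\delta m>2\Gamma$, that is, when $\mu<\mu_c$.

(ii) We show that $k_B\to1$ as $\varepsilon=\mu+2\sigma\to0$. Recall that $\|W\|=g\|\phi\|_4^2=\mathcal N\to0$. From (4) and (7),

$$
Jj\,\|(S+S^{-1})\phi\|^2\le2m\langle\phi,W\phi\rangle+\|W\phi\|^2=O(\mathcal N^2).
$$

Equation (7) can be rewritten as

$$
(m+W_n)\phi_n=(-1)^n2\sigma\phi_{n+1}+t_{n-1}(\phi_{n+1}+\phi_{n-1}).
$$

It follows that

$$
2\sigma\,\big\||S\phi|-|\phi|\big\|_4\le(\varepsilon+\mathcal N)\|\phi\|_4+O(\mathcal N)=o(\|\phi\|_4),
$$

and therefore $\|SW-W\|=o(\mathcal N)$.

Let $G_+\ge0$ be the lower-band part of $G$, so that $\|G-G_+\|\le1/(2\sigma)$. Consider the seminorm $[U]=\|G_+^{1/2}UG_+^{1/2}\|$ on real potentials. For $U\ge0$ it differs from $k_A(U)$ by at most $\|U\|/(2\sigma)$. By (8),

$$
[U]\le[\,|U|\,]\le\|U\|\Big(\frac1{\mathcal N}+\frac1{2\sigma}\Big).
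$$

Consequently,

$$
|k_B(W)-1|=|k_A(SW)-k_A(W)|\le\frac{\|SW-W\|}{\mathcal N}+O(\mathcal N)\to0 .
$$

Since $\delta>0$, condition (16) holds near the edge. ∎

Part (i) uses only (7) and $k_B<1$. The compacton has $k_B=m/(1+m)<1$, so (i) also applies to its continuation for $\sigma$ near $\Gamma$. Together with Theorem 2, this shows that $\mu_c$ is the sharp threshold as $\sigma\to\Gamma$. Part (ii) establishes an edge instability of the kind seen numerically in Ref. [4], for all $|a|<1$ and $\sigma<\Gamma$.

Stable modes nevertheless exist, also close to the edge.

**Theorem 4.** Let $\Gamma/3<\sigma\le\Gamma$ and $-1<a\le3$. Every gap mode of Lemma 2 with $P<P_*$ and satisfying (10) is stable. In particular, there is a stable gap mode of every norm $0<P<(3\sigma-\Gamma)/2$, with frequency tending to $-2\sigma$ as $P\to0$.

*Proof.* We have $H+V\ge-2\Gamma-\nu$. There is no spectrum in $(\mu,2\sigma-\nu)$, since an eigenvalue there would give a larger value in (9). The spectrum of $L$ therefore lies in

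$$
[-\mu-2\Gamma-\nu,\,0]\cup[2\sigma-\nu-\mu,\,\infty).
$$

The inequality $\mu<\mu_*$ is exactly $\mu+2\Gamma+\nu<2\sigma-\nu-\mu$. So the spectral hypothesis of Lemma 3 holds.

The constraint on $V$ is inactive and $\mu$ is simple. For any real $\eta$ and small $t$, second-order perturbation theory gives

$$
PE(\xi+t\eta)-\tfrac12\|\xi+t\eta\|^2=F(P)-\tfrac{t^2}{2}\big(\|\eta\|^2+2\langle Z\eta,L^{-1}Z\eta\rangle\big)+O(t^3).
$$

Maximality is thus precisely (13), and Lemma 3 applies.

For the last assertion, take $\nu$ sufficiently small if $a\ge0$, using $c\le2$. If $a<0$, take $\nu=(3\sigma-\Gamma)/2$, using $c=1$. ∎

No assumption on the slope $dP/d\mu$ is needed. For $\sigma=0.7\Gamma$, the smallest value in the gap-mode computations of Ref. [4], the gap begins at $-1.4\Gamma$. The stable modes then continue until their frequency reaches or passes $\mu_*$. This can be taken arbitrarily close to $-0.3\Gamma$ for $a\ge0$, and equal to $-0.455\Gamma$ for $a=-0.05$.

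For $|a|<1$, a maximizer contained in one chain would be a fundamental type I mode. In the ranges of Theorem 3, the stable modes therefore occupy both chains.

## V. Nonlinear stability near the flat-band limit

A linearly stable mode with indefinite energy can still be destroyed by nonlinear resonances [16]. The next result bounds how quickly this can happen. It also covers the upper half of the gap for the two-site family.

**Theorem 5.** Consider either the two-site family with $|a|<1$ and $\max(-2\Gamma,\mu_c)<\mu<2\Gamma$, or the three-site family with $|a|\le1/5$ and $-2\Gamma<\mu<0$. For almost every such $\mu$ there are constants $b,C,\kappa_0>0$ with the following property. Let $\phi$ be the compacton or its continuation, and let $\kappa=\varrho+\Gamma-\sigma\le\kappa_0$. Then $\|\psi(0)-\phi\|\le\varrho$ implies

$$
\inf_\theta\|\psi(t)-e^{i\theta}\phi\|\le C\varrho\qquad\text{for }|t|\le\exp(\kappa^{-b}).
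$$

*Proof. Frequencies.* Properties (A) and (B) in the proof of Theorem 2 hold in both ranges. They give a smooth continuation in $(\sigma,\mu)$, with $dP/d\mu=2\langle\phi,L_+^{-1}\phi\rangle>0$.

On a block of type (B), let $-e_1<0<e_2$ be the eigenvalues of $L_-$. Then $e_1<e_2$. For $e_1<\omega<e_2$,

$$
L_+-\omega^2L_-^{-1}\ge L_--\omega^2L_-^{-1}>0 .
$$

Hence $\det(L_-L_+-\omega^2)<0$. Since $\det(L_-L_+)>0$, the block has one positive frequency above $\omega$ and one below it. Testing the displayed inequality on the eigenvectors shows that the faster mode has positive energy and the slower mode has negative energy. The block of type (A), restricted to $\phi^\perp$, contributes one mode of positive energy. All distant dimers share the signed frequencies $1-\mu$ and $-1-\mu$.

After a bounded linear canonical transformation, the Hessian of $\mathcal H-\mu P$ on $\phi^\perp$ at $\sigma=\Gamma$ therefore gives the quadratic Hamiltonian

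$$
h_0=\sum_{l=1}^d\Omega_lI_l,\qquad I_l=\|w_l\|^2 .
$$

Here $d$ is finite, two of the components $w_l$ are infinite-dimensional, and the $\Omega_l\neq0$ are analytic in $\mu$. Let $N_+$ be the sum of the $I_l$ with $\Omega_l>0$. For $k\in\mathbb Z^d$, let $k_+$ be the corresponding sum of the $k_l$.

*Small divisors.* As $\mu\to-1$, the positive frequencies tend to $2$ and the negative ones to $0$. For the two-site family with $a<1/3$, this limit is taken by analytic continuation around $\mu_c$. That point is a branch point only of the slow frequency of (15).

The limit is a linear functional on the finite-dimensional space of functions spanned by the $\Omega_l$. Its value on $k\cdot\Omega$ is $2k_+$. In any norm on this space, the functions $k\cdot\Omega$ with $k_+\ne0$ are thus bounded away from zero.

We use Pyartli's estimate [17] in the following form. Given a finite-dimensional space of analytic functions on an interval and a compact subinterval, there are $C,\vartheta>0$ such that the set $\{|f|<x\}$ in the subinterval has measure at most $C(x/\|f\|)^\vartheta$ for all nonzero $f$ in the space. By the Borel-Cantelli lemma, for almost every $\mu$ there are $\gamma,\tau>0$ such that

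$$
|k\cdot\Omega|\ge\gamma|k|^{-\tau}\qquad\text{whenever }k_+\ne0 .\tag{17}
$$

Fix such a $\mu$.

*Reduction.* Choose the member $\phi'$ of the family that has the same norm $P$ as $\psi(0)$. Its distance from $\phi$ is $O(\varrho)$. Write

$$
\psi=e^{i\theta}\Big(\sqrt{1-\|w\|^2/P}\;\phi'+w\Big),\qquad w\perp\phi' .
$$

The variables $(P,\theta)$ and $w$ are canonical, and the energy does not depend on $\theta$. It is analytic in $(w,w^*)$ and has a critical point at $w=0$.

Identify $\phi'^\perp$ with the orthogonal complement of the compacton by a rotation $O(\kappa)$-close to the identity. Pass to the coordinates of $h_0$, and rescale $w$ by $K\varrho$, where $K$ is a large constant fixed below. The Hamiltonian becomes $h_0+f$, with $f$ analytic and $O(\kappa)$ on the complex unit ball. Initially $\|w\|=O(1/K)$.

*Averaging.* Suppose that the Hamiltonian is $h_0+Y+f$ on a ball of radius between $1/2$ and $1$, where $Y=O(\kappa)$ Poisson-commutes with $N_+$. Expand $f=\sum_kf_k$ under the torus action generated by the $I_l$. Each $f_k$ is bounded by $\sup|f|$ and vanishes at the origin to order at least $|k|=\sum_l|k_l|$.

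Let $N$ be a large integer. By the Schwarz lemma and (17), the generating function

$$
\chi=\sum_{k_+\ne0}\frac{f_k}{i\,k\cdot\Omega}
$$

is bounded by $CN^{\tau+d}\sup|f|$ after the radius is reduced by $1/(6N)$. Its time-one flow, with the appropriate sign, removes all terms with $k_+\ne0$. The other terms form the average of $f$ under the flow of $N_+$, and we add them to $Y$. By Cauchy's estimates, the new remainder is at most

$$
CN^{\tau+d+2}\,\kappa\,\sup|f|
$$

after a total loss of radius $1/(2N)$.

Take $N$ to be the integer part of a small constant times $\kappa^{-1/(\tau+d+2)}$. Each step then at least halves the remainder, and $Y$ stays $O(\kappa)$. After $N$ steps the remainder is $O(\kappa2^{-N})$ on the ball of radius $1/2$. The total change of variables is $O(1/N)$-close to the identity.

*Confinement.* As long as $\|w\|<1/4$ in the new variables and $|t|\le2^N$, the quantity $N_+$ changes by $O(\kappa)$. Energy conservation shows that $h_0$ also changes by $O(\kappa)$. Since

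$$
\sum_{\Omega_l<0}|\Omega_l|I_l\le\max_l|\Omega_l|\,N_++|h_0|,
$$

we obtain $\|w(t)\|^2\le C'\|w(0)\|^2+O(\kappa)$, with $C'$ independent of $K$. Choose $K$ large and then $\kappa_0$ small. The solution cannot reach $\|w\|=1/4$ for $|t|\le2^N$. Undoing the scaling proves the theorem for any $b<1/(\tau+d+2)$. ∎

## VI. Conclusions

We have determined the stability of the two-site compacton of the polariton zigzag chain for all frequencies and all $a>-1$. Its polarization instability below $\mu_c$ extends to the fundamental type I modes at every bandwidth. For weak cross-interaction, including $a\simeq-0.05$, the two-site compacton is unstable at small norm, while the three-site compacton with a circularly polarized center is stable. This is the reverse of the situation at $a=0.5$, and it indicates which profile an experiment near the flat-band condition should aim to excite.

We have also constructed stable gap modes for all $\sigma>\Gamma/3$. Near the flat-band limit, we have proved nonlinear stability for exponentially long times, even though the modes are not energy extrema.

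Some questions remain open. For $\sigma\le\Gamma/3$, the continuous spectra of opposite Krein signature overlap at every frequency in the lower half-gap, and Lemma 3 does not apply. Theorem 4 provides a mode for each norm below $P_*$, but does not exclude jumps in its frequency. Theorem 5 omits a null set of frequencies and makes no claim for infinite times.
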